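\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremintro}{Theorem}
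\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corollaryintro}{Corollary}
\numberwithin{equation}{section}

\title[A Short Proof of the Orbit Type Stratification]{A Short Proof of the
  Orbit Type Stratification of the Moduli Space of Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Fan proved that orbit types make the moduli space of Higgs bundles into a
  stratified complex symplectic space with hyperK\"ahler strata. We give a
  simpler proof. We show that the strata, for both the unitary and the complex
  gauge group, are the connected components of the level sets of one integer,
  the dimension of the endomorphism algebra. Conjugacy classes of stabilizers
  then never have to be compared, and neither Mostow's decomposition nor the
  stratification theorem for finite-dimensional hyperK\"ahler quotients is
  needed.
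\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let a compact Lie group act on a finite-dimensional hyperK\"ahler manifold with
a moment map. The hyperK\"ahler quotient is usually singular, but Dancer and
Swann \cite{DS} showed that orbit types cut it into hyperK\"ahler manifolds.
When the action complexifies, Mayrand \cite{May} proved that these pieces form
a complex Whitney stratification, with a compatible Poisson bracket and linear
local models, in analogy with the work of Sjamaar and Lerman \cite{SL} on
symplectic quotients. Fan \cite{FanOrbit} proved the same for the moduli space
of Higgs bundles, where the manifold and the group are infinite-dimensional.
Cao \cite{Cao} recently treated the universal moduli space of $SL_r(\C)$-Higgs
bundles over Teichm\"uller space.

Our aim is to simplify the proof of Fan's theorems. To state them, let $E$ be a
Hermitian vector bundle of degree $0$ on a closed Riemann surface $X$ of genus
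at least $2$. Let $\sC$ be the space of pairs $(A,\Phi)$, where $A$ is a
unitary connection and $\Phi\in\Omega^{1,0}(\End E)$. It is a flat
hyperK\"ahler space with complex structures $I,J,K$ and K\"ahler forms
$\Omega_I,\Omega_J,\Omega_K$. The unitary gauge group $\G$ acts on it with
moment map $\m=(\mu,\mu_\C)$, where
\begin{equation*}
  \mu(A,\Phi)=F_A+[\Phi,\Phi^*],\qquad\mu_\C(A,\Phi)=\bar\partial_A\Phi.
\end{equation*}
The complex gauge group $\G^\C$ acts $I$-holomorphically and preserves the sets
$\B^{ps}\subset\B^{ss}\subset\mu_\C^{-1}(0)$ of polystable and semistable Higgs
bundles. The moduli space is $\M=\B^{ps}/\G^\C$. By the Hitchin-Kobayashi
correspondence \cite{Hit,Sim88,Wil}, $\m^{-1}(0)$ lies in $\B^{ps}$ and the
induced map
\begin{equation*}
  \iota\colon\m^{-1}(0)/\G\to\M
\end{equation*}
is a homeomorphism. We write $\pi_0\colon\m^{-1}(0)\to\m^{-1}(0)/\G$ and
$\pi\colon\B^{ps}\to\M$ for the quotient maps. The \emph{orbit type} of a point
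of either quotient is the conjugacy class of the stabilizer of a
representative, taken in $\G$ or in $\G^\C$ respectively. A \emph{stratum} is a
connected component of the set of points of a given orbit type.

\begin{theoremintro}\label{A}
  Let $Q_0$ be a stratum of $\m^{-1}(0)/\G$. Then $Q_0$ is locally closed and
  is a smooth manifold, $\pi_0^{-1}(Q_0)$ is a smooth submanifold of $\sC$, and
  $\pi_0$ maps it submersively onto $Q_0$. The restrictions of
  $\Omega_I,\Omega_J,\Omega_K$ to this submanifold descend to the K\"ahler
  forms of a hyperK\"ahler structure on $Q_0$.
\end{theoremintro}

The moduli space is a normal complex space by \cite{FanCon}, and its strata are
compatible with this structure.

\begin{theoremintro}\label{B}
  Let $Q$ be a stratum of $\M$. Then $Q$ is a locally closed complex
  submanifold of $\M$, $\pi^{-1}(Q)$ is a complex submanifold of $(\sC,I)$, and
  $\pi$ is a holomorphic submersion from it onto $Q$. The strata form a complex
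  Whitney stratification of $\M$.
\end{theoremintro}

The last assertion means that the strata are locally finite, that a stratum
which meets the closure of another lies in that closure (the frontier
condition), and that Whitney's conditions $A$ and $B$ hold in local embeddings
of $\M$.

\begin{theoremintro}\label{C}
  The map $\iota$ sends each stratum of $\m^{-1}(0)/\G$, with the complex
  structure induced by $I$, biholomorphically onto a stratum of $\M$.
\end{theoremintro}

Thus each stratum $Q$ of $\M$ has a complex symplectic form $\omega_Q$, induced
by $\Omega_\C=\Omega_J+i\Omega_K$. Around any point of $\M$, the construction
in \cite{FanCon} provides a Kuranishi chart $\varphi\colon\widetilde U\to U$.
Its domain is open in the complex symplectic quotient $Y$ of a vector space,
and $Y$ has its own strata, reduced symplectic forms and Poisson bracket (see
Section~\ref{sec:prelim}).

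\begin{theoremintro}\label{D}
  The structure sheaf of $\M$ has exactly one Poisson bracket for which the
  inclusions of all the strata $(Q,\omega_Q)$ are Poisson maps. Moreover, every
  sufficiently small Kuranishi chart $\varphi$ has the following properties.
  \begin{enumerate}
  \item It is a Poisson map and preserves the orbit type stratifications.
  \item It is a complex symplectomorphism on each stratum, and gives complex
    Darboux coordinates on the stratum through its center.
  \end{enumerate}
\end{theoremintro}

\begin{corollaryintro}
  With its orbit type decomposition, $\M$ is a stratified complex symplectic
  space.
\end{corollaryintro}

In \cite{FanOrbit}, Theorems~\ref{A} and \ref{B} are proved separately, from
slice theorems for $\G$ and for $\G^\C$. The two decompositions are then
matched by a Mostow decomposition of $\G^\C$, which is obtained from a K\"ahler
structure on that group. The Whitney and Poisson properties are deduced from
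Mayrand's results on $Y$. Cao \cite[\S\S3--4]{Cao} matches the conjugacy
classes by averaging and polar decomposition, and also relies on Mayrand's
theorem.

We use instead the function $\delta$ that assigns to a Higgs bundle the
dimension of its algebra of endomorphisms. Stabilizers are groups of units of
algebras, so they are connected. An inclusion of stabilizers is therefore an
equality as soon as the dimensions agree. We deduce that the strata of $\M$, of
$\m^{-1}(0)/\G$ and of $Y$ are all connected components of level sets of
$\delta$, and so they correspond automatically. The first part of
Theorem~\ref{B} is read off from a Kuranishi chart. One application of the
implicit function theorem inside $\pi^{-1}(Q)$ then gives Theorems~\ref{A} and
\ref{C} together. Since the level sets in $Y$ are semialgebraic and invariant
under translation along the central stratum, the Whitney conditions reduce to
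curve selection. Theorem~\ref{D} follows by projecting a Hamiltonian flow line.
Like \cite{FanOrbit}, we start from the Hitchin-Kobayashi correspondence and
the construction of $\M$ in \cite{FanCon}. Our proofs use no result of
\cite{FanOrbit}, \cite{May} or \cite{Cao}.

Several ingredients are borrowed. Stabilizers are compared through their
dimensions and numbers of components in \cite{FanOrbit} and
\cite[Lemma~3.1]{Cao} (see also \cite[\S4]{May}), and their connectedness is
noted in \cite[\S2.2]{FanQP}. The estimate in Lemma~\ref{lem:stab} is that of
Buchdahl and Schumacher \cite{BS}, adapted to Higgs bundles in \cite{FanOrbit}.
Moving a Kuranishi family toward the zero set of the moment map is a known
device \cite{Sze,BS}, and smooth harmonic lifts of strata appear in
\cite[Theorem~B]{Cao}. The splitting of the local model and the use of
invariant Hamiltonians follow \cite{SL,May}. Lemma~\ref{lem:whitney} is a
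classical fact going back to Whitney \cite{Whi}, and Lemma~\ref{lem:darboux} is
\cite[Lemma~7.2]{FanOrbit} with a shorter proof. For completeness, the Appendix
gives a brief proof of the Mostow decomposition of \cite{FanOrbit}, although we
do not use it.

Finally, we adopt the convention of \cite{FanOrbit} on topologies. We fix an
integer $k\geq2$ and complete $\sC$ in $L^2_k$ and the gauge groups in
$L^2_{k+1}$. Submanifolds of $\sC$ are meant in this completion. The two
quotients are the same topological spaces as in the smooth category
(\cite[Corollary~3.13]{FanCon}, \cite[Theorem~3.17]{Ste}). The strata are also
the same, because the representatives $\theta(w)$ and $\sigma(w)$ by which we
identify them in Section~\ref{sec:orbit} are smooth by elliptic regularity.

\section{Preliminaries}\label{sec:prelim}
In this section, we set up the notation and state the results that we assume.

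\subsection{The deformation complex}
We regard $q=(A,\Phi)$ as the operator $D''_q=\bar\partial_A+\Phi$. Then $\sC$
is an affine space over $T=\Omega^1(\End E)$, $I$ is multiplication by $i$, and
$\G^\C$ acts on the right by $D''_{qg}=g^{-1}D''_qg$. The form $\Omega_\C$ is a
constant multiple of $\int_X\tr(a\wedge b)$, so it is $\G^\C$-invariant. On
$\End E$-valued forms we have $D''_{q+a}=D''_q+[a,\cdot\,]$, and
$u\in\Omega^0(\End E)$ generates the tangent vector $D''_qu$ at $q$. Put
\begin{equation*}
  \End(q)=\{u\in\Omega^0(\End E)\colon D''_qu=0\},\qquad
  \delta(q)=\dim_\C\End(q).
\end{equation*}
The function $\delta$ is $\G^\C$-invariant, so it is defined on $\M$. The
$\G^\C$-stabilizer of $q$ is the group of units of $\End(q)$. The units of a
finite-dimensional complex algebra form a nonempty Zariski open subset, and
hence a connected group of the same dimension.

Let $\g$ be the Lie algebra of $\G$, and let $(\cdot,\cdot)$ be the real
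$L^2$-product. We view $\mu$ as $\g$-valued by means of a constant multiple of
the Hodge star, chosen so that
\begin{equation}\label{eq:moment}
  (d\mu_q(v),\xi)=\Omega_I(D''_q\xi,v)=(iD''_q\xi,v)
  \qquad(\xi\in\g,\ v\in T).
\end{equation}
The map $\mu_\C$ is related in the same way to $\Omega_\C$ and $\G^\C$.

Every point of $\M$ is represented by a smooth $p\in\m^{-1}(0)$. Fix such a
$p$, write $D''=D''_p$, and let $H$ be the $\G$-stabilizer of $p$, with Lie
algebra $\h$. By \eqref{eq:moment} and the equivariance of $\mu$, the spaces
$D''\g$ and $iD''\g$ are orthogonal. Hence $\End(p)=\h\oplus i\h$, and the
$\G^\C$-stabilizer of $p$ is the complexification $H^\C$. The complex
$(\Omega^\bullet(\End E),D'')$ is elliptic \cite[\S\S1--2]{Sim92}. Let $\bG$ be
its Green operator and $\bH^1$ its harmonic space in degree one, so that
\begin{equation*}
  T=\im D''\oplus\bH^1\oplus\im(D'')^*.
\end{equation*}
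The group $H$ commutes with $D''$, $(D'')^*$ and $\bG$. By differentiation and
complex linearity, so does $[u,\cdot\,]$ for every $u\in\End(p)$.

By Stokes' theorem, $\ker D''\subset T$ is the $\Omega_\C$-annihilator of
$\im D''$, that is, the orthogonal complement of $J\im D''=K\im D''$. Thus $J$
and $K$ exchange $\im D''$ and $\im(D'')^*$. It follows that $\bH^1$ is stable
under $I,J,K$, and that
\begin{equation}\label{eq:isotropic}
  \Omega_\C(a,b)=0\qquad\text{for }a\in\im(D'')^*,\ b\in\ker(D'')^*.
\end{equation}
We denote by $\omega$ the complex symplectic form $\Omega_\C|_{\bH^1}$. The
subspace $W=(\bH^1)^H$ of fixed vectors is also stable under $I,J,K$.

\subsection{The local model}
The group $H^\C$ acts on $(\bH^1,\omega)$ by conjugation, with moment map
$\langle\nu(x),u\rangle=\frac12\omega([x,u],x)$. The local model is the reduced
affine quotient $Y=\nu^{-1}(0)\sslash H^\C$. We realize it as the image of
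$\nu^{-1}(0)$ under
\begin{equation*}
  \rho\colon\bH^1=W\oplus W^\perp\to W\times\C^r,\qquad
  \rho(w+x')=(w,\rho'(x')),
\end{equation*}
where the components of $\rho'$ are homogeneous generators of positive degree
of the ring of invariant polynomials on $W^\perp$. We need the following facts
from invariant theory.
\begin{enumerate}
\item[(G1)] The map $\rho$ sends invariant Zariski closed sets to Zariski
  closed sets. Each nonempty fiber contains exactly one closed orbit, and all
  other orbits in the fiber have larger dimension \cite[Chapter~1]{MFK}.
\item[(G2)] A vector of least norm in a fiber of $\rho$ has a closed orbit
  \cite{KN}.
\item[(G3)] If $x$ has a closed orbit, then over some neighborhood of $\rho(x)$
  every stabilizer is conjugate in $H^\C$ to a subgroup of the stabilizer of
  $x$ \cite{Lun}.
\end{enumerate}

The orbit type of $y\in Y$ is the $H^\C$-conjugacy class of the stabilizers on
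the closed orbit over $y$, and strata are defined as before. Let $\delta_Y(y)$
be the dimension of these stabilizers. By (G1), the set $\{\delta_Y\geq n\}$ is
the image of the set of $x\in\nu^{-1}(0)$ whose stabilizer has dimension at
least $n$. Therefore
\begin{equation}\label{eq:usc}
  \{\delta_Y\geq n\}\text{ is Zariski closed in }Y\text{ for every }n.
\end{equation}
Translations by $W$ commute with $H^\C$ and preserve $\nu$. Since $H^\C$ is
connected, only vectors in $W$ have a stabilizer of dimension $\delta(p)$.
Hence
\begin{equation}\label{eq:product}
  Y=W\times Y',\qquad\delta_Y(w,y')=\delta_Y(0,y'),\qquad
  \{\delta_Y=\delta(p)\}=W\times\{0\}.
\end{equation}

The reduced form on a stratum of $Y$ is the form whose pullback to the closed
orbits over the stratum is the restriction of $\omega$. To define the Poisson
bracket of $Y$, we use the conventions $\omega(X_F,\cdot)=dF$ and
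$\{F_1,F_2\}=dF_1(X_{F_2})$. A holomorphic function $f$ on an open subset of
$Y$ extends locally to a holomorphic function $\hat f$ on $W\times\C^r$, and we
call the invariant function $F=\hat f\circ\rho$ a \emph{lift} of $f$. The
bracket of two components of $\rho$ is an invariant polynomial, hence a
polynomial in $\rho$. By the chain rule, the bracket of two lifts is again a
lift, and we set
\begin{equation*}
  \{f_1,f_2\}_Y\circ\rho=\{F_1,F_2\}\quad\text{on }\nu^{-1}(0).
\end{equation*}
This does not depend on the lifts, because the Hamiltonian flow of an invariant
function preserves $\nu$.

\subsection{Kuranishi maps}
Let $S=p+\ker(D'')^*\subset\sC$. The complex structure of $\M$ is given by the
following result.

\begin{theorem}[\cite{FanCon}]\label{thm:kuranishi}
  Let $B\subset\bH^1$ be a sufficiently small $L^2$-ball centered at $0$, and
  put $\Z=B\cap\nu^{-1}(0)$.
  \begin{enumerate}
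  \item There is a holomorphic map $\theta\colon B\to S$ with $\theta(0)=p$
    such that $a=\theta(x)-p$ satisfies
    \begin{equation}\label{eq:kuranishi}
      x=a+(D'')^*\bG(a\wedge a).
    \end{equation}
  \item It maps $\Z$ homeomorphically onto an open subset of $S\cap\B^{ss}$.
  \item For $x\in\Z$, the orbit $xH^\C$ is closed if and only if $\theta(x)$ is
    polystable.
  \item The set $\widetilde U=\rho(\Z)$ is open in $Y$. There is a
    biholomorphism $\varphi$ from $\widetilde U$ onto an open set $U\subset\M$
    such that $\varphi(\rho(x))=[\theta(x)]$ whenever $x\in\Z$ has a closed
    orbit.
  \end{enumerate}
\end{theorem}

By \eqref{eq:kuranishi}, $x$ is the harmonic part of $\theta(x)-p$, and
$d\theta_0$ is the inclusion of $\bH^1$. By (G2), every point of $\widetilde U$
equals $\rho(x)$ for some $x\in\Z$ with a closed orbit.

\section{The orbit type decompositions}\label{sec:orbit}
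In this section, we prove Theorem~\ref{A} and the first part of
Theorem~\ref{B}. In each of our three quotients, points of the same orbit type
have stabilizers of the same dimension. We will check that, conversely, the
orbit type is locally constant on each level set of this dimension. A connected
subset of a level set then has a single orbit type, so \emph{the strata are the
connected components of the level sets}.

\subsection{A local slice}
We shrink $B$ so that the next two lemmas hold.

\begin{lemma}\label{lem:stab}
  If $B$ is small enough, then for every $x\in B$,
  \begin{equation*}
    \End(\theta(x))=\{u\in\End(p)\colon[u,x]=0\}.
  \end{equation*}
  In particular, $\delta\circ\varphi=\delta_Y$ on $\widetilde U$.
\end{lemma}
\begin{proof}
  Put $a=\theta(x)-p$, which is small in $C^0$. Let $u\in\End(\theta(x))$, and
  write $u=u_0+u_1$ with $u_0\in\End(p)$ and $u_1\perp\End(p)$. Then
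  \begin{equation*}
    D''u_1+[a,u_0]+[a,u_1]=0.
  \end{equation*}
  The middle term is orthogonal to $\im D''$, since
  $(D'')^*[a,u_0]=[(D'')^*a,u_0]=0$. Pairing with $D''u_1$ and using the
  elliptic estimate $\|u_1\|_{L^2}\leq C\|D''u_1\|_{L^2}$, we get
  \begin{equation*}
    \|D''u_1\|_{L^2}^2\leq C'\|a\|_{C^0}\|D''u_1\|_{L^2}^2.
  \end{equation*}
  Hence $u_1=0$ for small $a$, and $\End(\theta(x))$ consists of those
  $u\in\End(p)$ for which $b=[u,a]$ vanishes. For $u\in\End(p)$,
  equation \eqref{eq:kuranishi} gives
  \begin{equation*}
    [u,x]=b+(D'')^*\bG(a\wedge b+b\wedge a).
  \end{equation*}
  For small $a$, the last term has $L^2$-norm at most $\frac12\|b\|_{L^2}$. So
  $b=0$ if and only if $[u,x]=0$. The last assertion follows by applying this
  to points of $\Z$ with closed orbits.
\end{proof}

Let $\h^\perp$ be the orthogonal complement of $\h$ in $\g$, and put
$\h^\perp_\C=\h^\perp\oplus i\h^\perp$.

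\begin{lemma}\label{lem:gauge}
  If $B$ is small enough, there are open neighborhoods $O$ of $p$ in $S$ and
  $N$ of $0$ in $\h^\perp_\C$ such that $O\cap\B^{ss}=\theta(\Z)$ and
  $(q,\xi)\mapsto qe^\xi$ is a biholomorphism from $O\times N$ onto an open set
  $\mathscr V\subset\sC$.
\end{lemma}
\begin{proof}
  The derivative at $(p,0)$ is $(a,\xi)\mapsto a+D''\xi$, which is an
  isomorphism by the Hodge decomposition. Choose $O$ and $N$ by the inverse
  function theorem, and shrink $B$ so that $\theta(B)\subset O$. By
  Theorem~\ref{thm:kuranishi}(2), we may then shrink $O$ so that
  $O\cap\B^{ss}=\theta(\Z)$.
\end{proof}

Thus each semistable point of $\mathscr V$ is uniquely of the form
$\theta(x)e^\xi$ with $x\in\Z$ and $\xi\in N$. Here $x$ is the restriction of a
holomorphic map $\mathscr V\to\bH^1$, namely the harmonic part of $q-p$.

\subsection{Orbit types in the moduli space}
Put $B_W=B\cap W$. It is contained in $\Z$, and its points have closed orbits.

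\begin{proposition}\label{prop:complex}
  The strata of $\M$ are the connected components of the level sets of
  $\delta$. Let $Q$ be the stratum through $[p]$, and put $P=\pi^{-1}(Q)$.
  \begin{enumerate}
  \item The map $w\mapsto[\theta(w)]$ is a closed holomorphic embedding
    $B_W\to U$ with image $Q\cap U$.
  \item The map $(w,\xi)\mapsto\theta(w)e^\xi$ is a holomorphic embedding
    $B_W\times N\to\sC$ with image $P\cap\mathscr V$. In particular,
    $T_pP=W\oplus\im D''$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:stab} and \eqref{eq:product}, the set
  $\{\delta=\delta(p)\}\cap U$ is the image under $\varphi$ of
  $\widetilde U\cap(W\times\{0\})=B_W\times\{0\}$. It is connected, and its
  points are represented by the $\theta(w)$, which all have stabilizer $H^\C$.
  Since $[p]$ is arbitrary, the orbit type is locally constant on the level
  sets of $\delta$. This proves the first assertion and (1).

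  If $\theta(x)e^\xi\in P$, then $\delta(\theta(x))=\delta(p)$, so $x\in W$ by
  Lemma~\ref{lem:stab}. Conversely, $\theta(w)e^\xi\in P$ for $w\in B_W$ by
  (1). As $w$ is the harmonic part of $\theta(w)-p$, the set $\theta(B_W)$ is
  the graph of a holomorphic map over $B_W$, and so it is a complex submanifold
  of $S$. Now (2) follows from Lemma~\ref{lem:gauge}.
\end{proof}

In these coordinates, $\pi\colon P\to Q$ is the projection $(w,\xi)\mapsto w$.
Every point of $P$ is a $\G^\C$-translate of a possible base point $p$, so the
first part of Theorem~\ref{B} is proved.

\begin{corollary}\label{cor:chart}
  The strata of $Y$ are the connected components of the level sets of
  $\delta_Y$. The chart $\varphi$ maps the components of their intersections
  with $\widetilde U$ onto the components of the intersections of the strata of
  $\M$ with $U$.
\end{corollary}
\begin{proof}
  The stabilizer of $x\in\bH^1$ is the group of units of the algebra
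  $\{u\in\End(p)\colon[u,x]=0\}$, so it is connected. By (G3), the orbit type
  is therefore locally constant on the level sets of $\delta_Y$. The second
  assertion follows from $\delta\circ\varphi=\delta_Y$.
\end{proof}

\subsection{Orbit types in the hyperK\"ahler quotient}
We now solve Hitchin's equation inside $P$. Put $P_0=P\cap\mu^{-1}(0)$. Since
$\mu_\C$ vanishes on $P$, we have $P_0=\pi_0^{-1}(\iota^{-1}(Q))$.

\begin{proposition}\label{prop:real}
  There is a smooth map $s$ from a neighborhood of $0$ in $W$ to $\h^\perp$,
  with $s(0)=0$ and $ds_0=0$, such that
  \begin{equation*}
    \sigma(w)=\theta(w)e^{is(w)}
  \end{equation*}
  lies in $P_0$ and has $\G$-stabilizer $H$. Near $p$, the set $P_0$ is a
  submanifold of $P$ with chart $(w,t)\mapsto\sigma(w)e^t$, where
  $t\in\h^\perp$. In particular, $T_pP_0=W\oplus D''\g$.
\end{proposition}
\begin{proof}
  The map $(w,s,t)\mapsto\theta(w)e^{is}e^t$ from
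  $B_W\times\h^\perp\times\h^\perp$ to $P$ has invertible derivative at $0$, so
  it is a smooth chart of $P$ near $p$. Since $\mu$ is $\G$-equivariant, $P_0$
  is given in this chart by the equation $\mu(\theta(w)e^{is})=0$.

  Let $\pr$ be the orthogonal projection onto $\h^\perp$, and put
  $f(w,s)=\pr\mu(\theta(w)e^{is})$. For $\xi\in\h^\perp$, formula
  \eqref{eq:moment} and $W\perp\im D''$ give
  \begin{equation*}
    (df_0(w,s),\xi)=(iD''\xi,w+iD''s)=(D''\xi,D''s).
  \end{equation*}
  Thus $df_0(w,s)=d_1^*d_1s$, where $d_1=D''|_\g$. The operator $d_1^*d_1$ is
  elliptic and self-adjoint with kernel $\h$. It is therefore an isomorphism
  between the $L^2_{k+1}$ and $L^2_{k-1}$ completions of $\h^\perp$. By the
  implicit function theorem, the zero set of $f$ near $0$ is the graph of a
  smooth map $s(w)$, with $s(0)=0$ and $ds_0=0$.

  It remains to show that the $\h$-component of $\mu(\sigma(w))$ vanishes too.
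  As $H$ fixes $\theta(w)$, we have $f(w,h^{-1}sh)=h^{-1}f(w,s)h$ for $h\in H$.
  By uniqueness in an $H$-invariant neighborhood of $0$, the element $s(w)$
  commutes with $H$, and hence with $H^\C$. So $\sigma(w)$ has
  $\G^\C$-stabilizer $H^\C$ and $\G$-stabilizer $H$. The action is affine, so
  $H$ fixes every point $q$ of the segment from $p$ to $\sigma(w)$. For
  $\xi\in\h$ we thus have $D''_q\xi=0$ along this segment, and
  \eqref{eq:moment} yields $(\mu(\sigma(w)),\xi)=(\mu(p),\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
  The $\G$-stabilizer of a point of $\m^{-1}(0)$ has real dimension $\delta$.
  Since $\iota$ is a homeomorphism, the classes $\pi_0(\sigma(w))$ form a
  neighborhood of $\pi_0(p)$ in its level set of $\delta\circ\iota$. They all
  have the orbit type of $H$. Hence the strata of $\m^{-1}(0)/\G$ are the
  components of the level sets of $\delta\circ\iota$, that is, the sets
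  $Q_0=\iota^{-1}(Q)$. In particular, they are locally closed. Give $Q_0$ the
  smooth structure of $Q$. By Proposition~\ref{prop:real} and $\G$-invariance,
  $P_0=\pi_0^{-1}(Q_0)$ is a submanifold of $\sC$. The map
  $\pi_0\colon P_0\to Q_0$ is locally the projection $(w,t)\mapsto w$, so it is
  a submersion.

  The restrictions of $\Omega_I,\Omega_J,\Omega_K$ to $P_0$ are closed and
  $\G$-invariant. They vanish in the directions of the orbits, because $\m$ is
  constant on $P_0$. So they descend to smooth closed forms
  $\omega_I,\omega_J,\omega_K$ on $Q_0$. The isomorphism
  $d\pi_0\colon W\to T_{\pi_0(p)}Q_0$ identifies these with the three K\"ahler
  forms of the quaternionic Hermitian vector space $W$. Such a triple
  determines its metric and its complex structures algebraically, so $Q_0$ has
  a smooth almost hyperK\"ahler structure. An almost hyperK\"ahler structure
  with closed K\"ahler forms is hyperK\"ahler \cite[Lemma~6.8]{Hit}.
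\end{proof}

\section{Complex Whitney stratification}
In this section, we complete the proof of Theorem~\ref{B}. We use three
standard facts about semialgebraic sets \cite[\S\S2.2, 2.4, 8.1]{BCR}. A set
defined from semialgebraic sets by a first-order formula is semialgebraic. A
semialgebraic set has finitely many connected components, all semialgebraic.
Each point in the closure of a semialgebraic set is the initial point of a real
analytic arc that lies in the set at all positive times (curve selection).

\begin{lemma}\label{lem:whitney}
  Let $R\subset\R^m\setminus\{0\}$ be a semialgebraic smooth submanifold. Then
  $\dist(y,T_yR)=o(|y|)$ as $y\to0$ in $R$.
\end{lemma}
\begin{proof}
  Otherwise, for some $\epsilon>0$, the semialgebraic set
  $\{y\in R\colon\dist(y,T_yR)\geq\epsilon|y|\}$ has $0$ in its closure. Choose
  an analytic arc $\gamma(t)=t^jv+O(t^{j+1})$, with $v\neq0$ and $j\geq1$, that
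  lies in this set for $t>0$. Then $\gamma'(t)\in T_{\gamma(t)}R$ and
  $\gamma(t)-\frac tj\gamma'(t)=O(t^{j+1})=o(|\gamma(t)|)$, a contradiction.
\end{proof}

\begin{theorem}
  The strata of $\M$ are locally finite and satisfy the frontier condition and
  Whitney's conditions $A$ and $B$.
\end{theorem}
\begin{proof}
  We work at an arbitrary point $[p]$, with stratum $Q$, and identify $U$ with
  $\widetilde U$. Choose balls $B_1\subset W$ and $B_2\subset\C^r$ centered at
  $0$ such that $U'=Y\cap(B_1\times B_2)$ lies in $\widetilde U$. By
  \eqref{eq:usc} and \eqref{eq:product}, the level sets of $\delta_Y$ in $U'$
  have finitely many components in all, and each has the form $B_1\times R$
  with $R$ semialgebraic. One of these pieces is $Q\cap U'=B_1\times\{0\}$. By
  Proposition~\ref{prop:complex}, every piece is an open subset of a stratum,
  so every $R$ is a smooth submanifold of $\C^r$. The finiteness of the number
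  of pieces proves local finiteness.

  Suppose that $[p]$ lies in the closure of a stratum $Q'\neq Q$. Then
  $0\in\overline R$ for some piece $B_1\times R\subset Q'$, and therefore
  $B_1\times\{0\}\subset\overline{Q'}$. So $Q\cap\overline{Q'}$ is open in $Q$.
  It is also closed, and $Q$ is connected, so the frontier condition holds.

  Finally, let $(w_n,y_n)\in Q'$ and $(w_n',0)\in Q$ tend to $0$. Suppose that
  the tangent spaces of $Q'$ at $(w_n,y_n)$ converge to $\Lambda$, and that the
  real lines spanned by $v_n=(w_n-w_n',y_n)$ converge to $\ell$. Conditions $A$
  and $B$ ask that $W\subset\Lambda$ and $\ell\subset\Lambda$. After passing to
  a subsequence, all the points $(w_n,y_n)$ lie in one piece $B_1\times R$,
  with $0\notin R$. The tangent spaces are then $W\oplus T_{y_n}R$, which gives
  $W\subset\Lambda$. By Lemma~\ref{lem:whitney},
  \begin{equation*}
    \dist(v_n,W\oplus T_{y_n}R)=\dist(y_n,T_{y_n}R)=o(|y_n|)=o(|v_n|),
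  \end{equation*}
  which gives $\ell\subset\Lambda$.
\end{proof}

\section{The Hitchin-Kobayashi correspondence}
\begin{proof}[Proof of Theorem~\ref{C}]
  We saw in the proof of Theorem~\ref{A} that $\iota$ maps each stratum $Q_0$
  diffeomorphically onto a stratum $Q$. The complex structure induced by $I$ on
  $T_{\pi_0(p)}Q_0$ is the one that makes $d\pi_0|_W$ complex linear. Also
  $d\iota\circ d\pi_0|_W=d\pi|_W$ is complex linear, since $\pi\colon P\to Q$
  is holomorphic. Hence $d\iota$ is complex linear.
\end{proof}

We let $\omega_Q$ be the holomorphic symplectic form on $Q$ that corresponds to
$\omega_J+i\omega_K$. It satisfies
\begin{equation}\label{eq:descent}
  \pi^*\omega_Q=\Omega_\C|_P.
\end{equation}
Indeed, both sides are $\G^\C$-invariant, so it suffices to compare them on
$T_pP=W\oplus\im D''$. They agree on $W$ by construction. Both vanish when one
argument lies in $\im D''$; for the right side, this is because $\mu_\C$ is
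constant on $P$.

\section{Poisson structure}
In this section, we prove Theorem~\ref{D} by comparing the brackets of the
strata with the bracket of $Y$, one point at a time.

\begin{lemma}\label{lem:darboux}
  We have $\theta^*\Omega_\C=\omega$ on $B$.
\end{lemma}
\begin{proof}
  By \eqref{eq:kuranishi}, $d\theta_x(v)-v\in\im(D'')^*$ for all $v\in\bH^1$.
  Since both $\bH^1$ and $\im(D'')^*$ lie in $\ker(D'')^*$, the claim follows
  from \eqref{eq:isotropic}.
\end{proof}

\begin{proposition}\label{prop:poisson}
  Let $y\in\widetilde U$, and let $Q$ now denote the stratum through
  $z=\varphi(y)$.
  \begin{enumerate}
  \item There is a holomorphic map $\tau$ from a neighborhood of $z$ in $Q$ to
    $\bH^1$, whose values lie in $\Z$ and have closed orbits, such that
    $\varphi\circ\rho\circ\tau$ is the identity and $\tau^*\omega=\omega_Q$.
  \item If $f_1,f_2$ are holomorphic near $z$ in $\M$, then
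    \begin{equation*}
      \{f_1|_Q,f_2|_Q\}_Q(z)=\{\varphi^*f_1,\varphi^*f_2\}_Y(y).
    \end{equation*}
  \end{enumerate}
\end{proposition}
\begin{proof}
  Choose $x\in\Z$ with a closed orbit and $\rho(x)=y$, so that $\theta(x)$ lies
  in $P=\pi^{-1}(Q)$. The submersion $P\to Q$ has a local holomorphic section
  through $\theta(x)$. By Lemma~\ref{lem:gauge}, this section has the form
  $\theta(\tau)e^\xi$ near $z$, where $\tau$ is holomorphic, takes values in
  $\Z$ and satisfies $\tau(z)=x$. Then $\theta\circ\tau$ is also a section of
  $P\to Q$. By Theorem~\ref{thm:kuranishi}, the values of $\tau$ have closed
  orbits and $\varphi\circ\rho\circ\tau$ is the identity. By
  Lemma~\ref{lem:darboux} and \eqref{eq:descent},
  $\tau^*\omega=(\theta\circ\tau)^*\Omega_\C=\omega_Q$. This proves (1).

  For (2), let $F_j$ be a lift of $\varphi^*f_j$ near $y$, so that
  $F_j\circ\tau=f_j|_Q$. Let $x_t$ be the integral curve of $X_{F_2}$ with
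  $x_0=x$, for small complex $t$. As $F_2$ is invariant, $x_t$ stays in $\Z$
  and has the same stabilizer as $x$. By (G1), we get
  $\delta_Y(\rho(x_t))\geq\delta_Y(y)$, with equality only if $x_t$ has a
  closed orbit. The opposite inequality holds for small $t$ by \eqref{eq:usc}.
  So $x_t$ has a closed orbit, and $\delta$ is constant along the curve
  $c(t)=\varphi(\rho(x_t))=[\theta(x_t)]$. Hence $c$ lies in $Q$, and
  $\theta(x_t)$ is a holomorphic curve in $P$ above it. For $v\in T_zQ$,
  formula \eqref{eq:descent} and Lemma~\ref{lem:darboux} give
  \begin{align*}
    \omega_Q(c'(0),v)
    &=\Omega_\C\bigl(d\theta_x(X_{F_2}),d\theta_x(d\tau(v))\bigr)
      =\omega(X_{F_2},d\tau(v))\\
    &=dF_2(d\tau(v))=df_2(v).
  \end{align*}
  Thus $c'(0)$ is the Hamiltonian vector of $f_2|_Q$ at $z$, and
  \begin{equation*}
    \{f_1|_Q,f_2|_Q\}_Q(z)=\frac{d}{dt}\Big|_{t=0}f_1(c(t))
    =\frac{d}{dt}\Big|_{t=0}F_1(x_t)=\{F_1,F_2\}(x).\qedhere
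  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
  The inclusions of the strata are Poisson maps exactly when
  $\{f_1,f_2\}|_Q=\{f_1|_Q,f_2|_Q\}_Q$ for every $Q$. Since $\M$ is reduced,
  this proves uniqueness. Define $\{f_1,f_2\}$ by this formula. By
  Proposition~\ref{prop:poisson}(2),
  \begin{equation*}
    \varphi^*\{f_1,f_2\}=\{\varphi^*f_1,\varphi^*f_2\}_Y
  \end{equation*}
  in every chart, so $\{f_1,f_2\}$ is holomorphic. The axioms of a Poisson
  bracket hold because they hold on each stratum. The same identity says that
  $\varphi$ is a Poisson map, and $\varphi$ preserves the stratifications by
  Corollary~\ref{cor:chart}.

  With $\tau$ as in Proposition~\ref{prop:poisson}(1), the map
  $\tau\circ\varphi$ is a local section of $\rho$ over the stratum of $y$, with
  values in closed orbits. The reduced form on that stratum is therefore
  $(\tau\circ\varphi)^*\omega=\varphi^*\omega_Q$, so $\varphi$ is a
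  symplectomorphism on each stratum. On the stratum through $[p]$, the chart
  $w\mapsto[\theta(w)]$ pulls $\omega_Q$ back to the constant form $\omega|_W$,
  and so it gives Darboux coordinates.
\end{proof}

\section{Appendix}
In this section, we recover the remaining theorem stated in the introduction of
\cite{FanOrbit}. It is not needed above. The proof is the classical convexity
argument behind Mostow's theorem \cite{Mos}, integrated over $X$.

\begin{theorem}[Mostow's decomposition]
  Let $H\subset\G$ be any compact subgroup, acting on $\h^\perp\times\G$ by
  $h(s,u)=(hsh^{-1},hu)$. Then $[s,u]\mapsto H^\C e^{is}u$ is a bijection from
  $\h^\perp\times_H\G$ to the set of cosets $H^\C g$ in $\G^\C$, and it
  commutes with right multiplication by $\G$.
\end{theorem}
\begin{proof}
  Equivariance is clear. Each $g\in\G^\C$ has a unique polar decomposition
  $g=e^{is(g)}u$, with $s(g)\in\g$ and $u\in\G$. So we must show that each
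  coset $H^\C g$ contains exactly one $H$-orbit on which $s\in\h^\perp$.

  The function $n(g)=\|\log gg^*\|_{L^2}^2$ is invariant under left
  multiplication by $H$. For $\xi\in\h$,
  \begin{equation*}
    n(e^{it\xi}g)=\int_X\dist(e^{-2it\xi},gg^*)^2,
  \end{equation*}
  where $\dist$ is the invariant distance on the positive Hermitian
  endomorphisms of a fiber of $E$. These form a complete simply connected
  manifold of nonpositive curvature, in which $t\mapsto e^{-2it\xi}$ is a
  geodesic. Hence the second derivative of $n(e^{it\xi}g)$ is at least
  $8\|\xi\|_{L^2}^2$, and its first derivative at $t=0$ is $8(\xi,s(g))$.

  It follows that $n(e^{i\xi}g)\to\infty$ as $\xi\to\infty$ in the
  finite-dimensional space $\h$. So $n$ attains a minimum on
  $H^\C g=He^{i\h}g$, and $s\in\h^\perp$ at the minimum. If $s\in\h^\perp$ at
  both $g$ and $he^{i\xi}g$, where $h\in H$ and $\xi\in\h$, then
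  $t\mapsto n(e^{it\xi}g)$ is critical at both $0$ and $1$. The bound on its
  second derivative forces $\xi=0$.
\end{proof}

\end{document}
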